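\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\U{{\mathbb U}}
\def\D{{\mathbb D}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\Fc{{\mathcal F}}
\def\Hc{{\mathcal H}}
\def\Nc{{\mathcal N}}
\def\Oc{{\mathcal O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title{The maximum of the C$\beta$E field by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_n$ be the characteristic polynomial of the Circular Beta Ensemble, for any $\beta>0$. Chhaibi, Madaule and Najnudel showed that the suprema of $\Re\log X_n$ and $\pm\Im\log X_n$ on the unit circle equal
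$$\sqrt{\frac2\beta}\left(\log n-\frac34\log\log n\right)$$
up to a tight error. We give a short proof, which also bounds the error in $L^1$. Both halves of the theorem are deduced from Jensen's inequality, applied to the free energy of an exactly Gaussian field. The only estimate needed on the Szeg\H{o} recursion concerns one point at a time. The Gaussian estimate is proved in full in an appendix.
\end{abstract}

\hrule
\tableofcontents
\medskip
\hrule

\section{Introduction}

Fix $\beta>0$. The Circular Beta Ensemble (C$\beta$E) is the law of $n$ points $e^{i\theta_1},\dots,e^{i\theta_n}$ of the unit circle $\U$ whose joint density is proportional to
$$\prod_{1\le j<k\le n}\left|e^{i\theta_j}-e^{i\theta_k}\right|^\beta .$$
For $\beta=2$ it describes the spectrum of a Haar unitary matrix. The characteristic polynomial and its logarithm are
$$X_n(z)=\prod_{j=1}^n(1-ze^{i\theta_j}),\qquad \log X_n(z)=\sum_{j=1}^n\log(1-ze^{i\theta_j}).$$
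We use the principal branch in each term, for $z$ in the closed unit disc $\overline\D$ with $X_n(z)\ne0$.

The $k$-th Taylor coefficient of $\log X_n$ is $-p_k/k$, where $p_k=\sum_je^{ik\theta_j}$. These power sums obey a central limit theorem, due for general $\beta$ to Jiang and Matsumoto \cite{JM15}: for each \emph{fixed} $\ell$,
\begin{equation}\label{eq:clt}
\big(p_k/\sqrt k\big)_{1\le k\le\ell}\ \underset{n\to\infty}{\longrightarrow}\ \sqrt{2/\beta}\,(\Nc_k)_{1\le k\le \ell}\qquad\text{in law},
\end{equation}
where the $\Nc_k$ are independent standard complex Gaussians. At macroscopic scale, $\log X_n$ therefore looks like
\begin{equation}\label{eq:G}
G(z)=\sqrt{\frac2\beta}\sum_{k\ge1}\frac{\Nc_k}{\sqrt k}\,z^k,\qquad z\in\D,
\end{equation}
whose boundary values form a log-correlated Gaussian field.

\paragraph{Extremal statistics:} Put
$$m_n=\log n-\frac34\log\log n .$$
For $\beta=2$, Fyodorov, Hiary and Keating \cite{FHK12,FK14} conjectured that $\max_\U\log|X_n|-m_n$ converges to an explicit law. The first term of $m_n$ was established by Arguin, Belius and Bourgade \cite{ABB17}, and the second by Paquette and Zeitouni \cite{PZ18}. Chhaibi, Madaule and Najnudel \cite{CMN18} then proved tightness for every $\beta>0$, for both the real and the imaginary part. Building on their work, Paquette and Zeitouni \cite{PZ22} obtained convergence in law, and Lambert, Najnudel, Paquette and Zeitouni \cite{LNPZ26} identified the limit.

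To our knowledge, every proof of tightness so far goes through the analysis of \cite{CMN18}. It replaces $\log X_n$ by a field which is Gaussian at each point but not jointly Gaussian, and applies barrier and second moment arguments to that field. This requires a long study of the joint behaviour of the Pr\"ufer phases at two points, at every distance.

\paragraph{Multiplicative chaos point of view:} Killip and Nenciu \cite{KN04} expressed $X_n$ through random orthogonal polynomials $\Phi_n^*$. Chhaibi and Najnudel \cite{CN26} showed that in this coupling $\log\Phi_n^*$ converges inside the disc to a copy of $G$. Since it is a martingale,
\begin{equation}\label{eq:key}
\log\Phi_n^*(z)=\E\left[G(z)\mid\Fc_n\right],
\end{equation}
where $\Fc_n$ is generated by the first $n$ Verblunsky coefficients. Lambert and Najnudel \cite{LN24} put this identity at the centre of their treatment of the subcritical chaos of $X_n$. Conditional identities of this kind are combined with Jensen's inequality to bound moments in \cite{CMNN26}, and the comparison with $G$ is carried to the critical chaos in \cite{LNPZ26}. We use \eqref{eq:key} beyond the critical point, in the frozen phase, where the free energy is close to the maximum \cite{FB08,FHK12}.

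\paragraph{Our result:} We give a new proof of the main theorem of \cite{CMN18}, in a slightly stronger form.\footnote{The normalisation is that of the abstract and of Section 3 of \cite{CMN18}. In the displayed theorem of the arXiv version, the factor $\sqrt{\beta/2}$ should multiply the supremum only. Our references to \cite{CMN18} follow the numbering of that version.}

\begin{thm}\label{thm:main}
Let $\beta>0$ and $\sigma\in\{1,i,-i\}$, and let $\U'=\{z\in\U:X_n(z)\ne0\}$. The random variables
$$\sqrt{\frac\beta2}\ \sup_{z\in\U'}\Re\big(\sigma\log X_n(z)\big)-m_n,\qquad n\ge2,$$
are bounded in $L^1$. In particular, they are tight.
\end{thm}

The function $\theta\mapsto\Im\log X_n(e^{i\theta})$ has slope $n/2$ and jumps by $-\pi$ at each zero of $X_n$. The two cases $\sigma=\pm i$ therefore give the following consequence, as in \cite{CMN18}.

\begin{corollary}
Let $D_n$ be the supremum, over all arcs $I$, of $\big|\#\{j:e^{i\theta_j}\in I\}-n|I|/2\pi\big|$. Then $\big(\pi\sqrt{\beta/8}\,D_n-m_n\big)_{n\ge2}$ is bounded in $L^1$.
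\end{corollary}

The proof works with the free energy of a finite real vector $h$,
$$F_\lambda(h)=\frac1\lambda\log\sum_xe^{\lambda h_x},\qquad\lambda>0 .$$
It is a convex function of $h$, and for $0<\lambda<\lambda'$,
\begin{equation}\label{eq:sandwich}
\frac{\lambda'F_{\lambda'}(h)-\lambda F_\lambda(h)}{\lambda'-\lambda}\ \le\ \max_xh_x\ \le\ F_\lambda(h).
\end{equation}
The left inequality is just $\sum_x e^{\lambda'h_x}\le e^{(\lambda'-\lambda)\max h}\sum_x e^{\lambda h_x}$. Thus the maximum is known up to $\Oc(1)$ as soon as the free energies at two temperatures agree up to $\Oc(1)$.

Now suppose that $h=\E[Y\mid\Fc]$, and that $\E[e^{\lambda(Y_x-h_x)}\mid\Fc]\le C$ for each $x$ separately. Jensen's inequality, applied first to $F_\lambda$ and then to the logarithm, gives
\begin{equation}\label{eq:jensen}
F_\lambda(h)\ \le\ \E[F_\lambda(Y)\mid\Fc]\ \le\ \frac1\lambda\log\sum_x\E[e^{\lambda Y_x}\mid\Fc]\ \le\ F_\lambda(h)+\frac{\log C}\lambda .
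\end{equation}
By \eqref{eq:key}, we can take for $Y$ a Gaussian vector and for $h$ the values of $\log\Phi_n^*$ at distance of order $1/n$ from the circle. Then \eqref{eq:sandwich} and \eqref{eq:jensen} transfer the freezing of $Y$ to the maximum of $h$. No joint law of $\Phi_n^*$ at two points has to be estimated, and Pr\"ufer phases never appear.

\subsection*{Structure of the paper}
Section \ref{sec:opuc} sets up the orthogonal polynomials and estimates one step of their recursion. Section \ref{sec:field} constructs $G$, bounds the remainder $G-\log\Phi_n^*$, and states the Gaussian estimate. Sections \ref{sec:upper} and \ref{sec:lower} prove the upper and the lower bound. Section \ref{sec:appendix} is an appendix on Gaussian fields, in which the C$\beta$E plays no role.

\subsection*{Additional remarks}
Two facts about the C$\beta$E are taken as known: the representation of Killip and Nenciu, and \eqref{eq:clt}. Besides Bernstein's inequality for polynomials, the other quoted results are Kahane's convexity inequality and the Spitzer--Baxter identity, both stated in the appendix. We quote no theorem on extrema of random fields.

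Several ingredients are known, and are credited where they appear. The new step is the passage from $G$ to the maximum of $\log\Phi_n^*$ through \eqref{eq:sandwich} and \eqref{eq:jensen}. It loses additive constants, so it does not recover the limit law of \cite{PZ22,LNPZ26}. It also depends on $G$ being exactly Gaussian, which is special to the C$\beta$E.

\subsection*{Notations}
We write $f\ll g$ for $f=\Oc(g)$, and $f\asymp g$ if $f\ll g\ll f$. Implicit constants may depend on $\beta$ and on the parameters in subscript. The expectation of $V\mathbf 1_A$ is written $\E[V;A]$. The value of $\sigma$ is fixed throughout.

For a given $n$, the supremum in Theorem \ref{thm:main} lies in $[0,n\pi/2]$, because each $\Re(\sigma\log(1-ze^{i\theta_j}))$ has mean zero on $\U$ and is at most $\pi/2$. We may and do assume that $n$ is large in terms of $\beta$.

\section{OPUC and preliminary analysis}\label{sec:opuc}

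\subsection{Setting}
Let $(\alpha_k)_{k\ge0}$ be independent, rotation invariant random variables in $\D$ such that
$$E_k:=-\log(1-|\alpha_k|^2)\quad\text{is exponential with rate}\quad b_k:=\frac{\beta(k+1)}2 .$$
Equivalently, $|\alpha_k|^2$ has law $\mathrm{Beta}(1,b_k)$. Let $\Fc_n$ be generated by $\alpha_0,\dots,\alpha_{n-1}$. The orthogonal polynomials on the unit circle (OPUC) with these Verblunsky coefficients are given by $\Phi_0=\Phi_0^*=1$ and the Szeg\H{o} recursion
$$\Phi_{k+1}=z\Phi_k-\overline{\alpha_k}\,\Phi_k^*,\qquad\Phi_{k+1}^*=\Phi_k^*-\alpha_kz\Phi_k .$$
In terms of $B_k=z\Phi_k/\Phi_k^*$, it reads
$$\Phi_{k+1}^*=\Phi_k^*\,(1-\alpha_kB_k),\qquad B_{k+1}=z\,\frac{B_k-\overline{\alpha_k}}{1-\alpha_kB_k},\qquad B_0=z .$$
Expanding the squares gives, for $z\neq0$,
\begin{equation}\label{eq:mobius}
1-\frac{|B_{k+1}|^2}{|z|^2}=\frac{(1-|B_k|^2)(1-|\alpha_k|^2)}{|1-\alpha_kB_k|^2}.
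\end{equation}
By induction, $\Phi_k^*$ has no zero in $\overline\D$, and $|B_k(z)|\le|z|$ there, with equality on $\U$. Hence
$$L_n:=\log\Phi_n^*=\sum_{k=0}^{n-1}\xi_k,\qquad\xi_k:=\log(1-\alpha_kB_k),$$
is holomorphic in a neighbourhood of $\overline\D$ and vanishes at $0$.

Let $\eta$ be uniform on $\U$ and independent of the $\alpha_k$. By \cite[Theorem 1.2 and Proposition B.2]{KN04} (see also \cite{KS09}), the polynomial $\Phi_n^*(1-\eta B_n)$ has the law of $X_{n+1}$. We realise $X_{n+1}$ in this way, so that
\begin{equation}\label{eq:KN}
\log X_{n+1}=L_n+\log(1-\eta B_n)
\end{equation}
on $\overline\D$ minus the zeros of $X_{n+1}$. Define
$$h_n=\sqrt{\beta/2}\ \Re(\sigma L_n),\qquad M_n=\max_\U h_n .$$
The following reduction is that of \cite[Lemma 2.1]{CMN18}.

\begin{lemma}\label{lem:reduction}
To prove Theorem \ref{thm:main}, it is enough to show that $\E|M_n-m_n|\ll1$.
\end{lemma}
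\begin{proof}
Let $z_*$ be an $\Fc_n$-measurable point of $\U$ where $h_n$ is maximal. Then $U=\eta B_n(z_*)$ is uniform on $\U$, and \eqref{eq:KN} gives almost surely
$$\Re\big(\sigma\log(1-U)\big)\ \le\ \sup_{\U'}\Re(\sigma\log X_{n+1})-\sqrt{2/\beta}\,M_n\ \le\ \frac\pi2 .$$
The left side is integrable, with a law that does not depend on $n$. Finally, $m_{n+1}-m_n=\Oc(1)$.
\end{proof}

\subsection{Estimates for one step of the recursion}
Fix $z\in\D$ and write $r=|z|$, $Q_k=|B_k(z)|^2$ and $\xi_k=\xi_k(z)$. By rotation invariance and the mean value property, $\E[\xi_k\mid\Fc_k]=0$.

\begin{lemma}\label{lem:step}
For every $k\ge0$,
\begin{equation}\label{eq:Q}
Q_{k+1}\le r^2\big(Q_k+E_k+2(1-Q_k)\Re\xi_k\big).
\end{equation}
Moreover, if $t\ge0$ and $w$ is a complex $\Fc_k$-measurable variable with $|w|^2/4+t\le b_k/2$, then
\begin{equation}\label{eq:laplace}
\E\left[e^{\Re(w\xi_k)+tE_k}\mid\Fc_k\right]\le\exp\left(\frac{|w|^2Q_k/2+2t}{b_k}\right).
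\end{equation}
\end{lemma}
\begin{proof}
The right side of \eqref{eq:mobius} is $(1-Q_k)e^{-E_k-2\Re\xi_k}$, which is at least $(1-Q_k)(1-E_k-2\Re\xi_k)$. This gives \eqref{eq:Q}.

Put $a=|w|/2$. For $l\ge0$ we have $|w/2-l|^2\le(a+l)^2\le(a^2+l)(1+l)$ by Cauchy--Schwarz. Parseval's identity then gives, for $|u|<1$, a case of the Lebedev--Milin inequality:
$$\int_0^{2\pi}\left|(1-ue^{i\theta})^{w/2}\right|^2\frac{d\theta}{2\pi}
=\sum_{j\ge0}|u|^{2j}\prod_{l=0}^{j-1}\frac{|w/2-l|^2}{(1+l)^2}
\le\sum_{j\ge0}|u|^{2j}\prod_{l=0}^{j-1}\frac{a^2+l}{1+l}=(1-|u|^2)^{-a^2}.$$
Take $u=|\alpha_k|B_k(z)$. Since $0\le Q_k\le1$, we have $1-|u|^2\ge(1-|\alpha_k|^2)^{Q_k}=e^{-Q_kE_k}$. So the average of $e^{\Re(w\xi_k)}$ over the argument of $\alpha_k$ is at most $e^{a^2Q_kE_k}$. To conclude, use
$$\E e^{sE_k}=(1-s/b_k)^{-1}\le e^{2s/b_k}\qquad(0\le s\le b_k/2)$$
with $s=a^2Q_k+t$.
\end{proof}

\section{An auxiliary log-correlated field}\label{sec:field}

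\subsection{The Gaussian limit and the remainder}
The next statement is known \cite[Proposition 3.1]{CN26}, \cite{LN24}. We include its short proof.

\begin{proposition}\label{prop:G}
There are independent standard complex Gaussians $(\Nc_k)_{k\ge1}$ such that, with $G$ defined by \eqref{eq:G}, we have for every $z\in\D$
$$L_n(z)\underset{n\to\infty}{\longrightarrow} G(z)\quad\text{a.s.},\qquad L_n(z)=\E[G(z)\mid\Fc_n].$$
Moreover, each Taylor coefficient of $L_n$ is the conditional expectation of that of $G$ given $\Fc_n$.
\end{proposition}
\begin{proof}
Let $|z|=r<1$. Taking expectations in \eqref{eq:Q} gives $\E Q_{k+1}\le r^2(\E Q_k+1/b_k)$, hence $\E Q_k\ll_r(k+1)^{-1}$. We have $|\log(1-u)|\le|u|/(1-r)$ for $|u|\le r$, and $\E|\alpha_k|^2\le\E E_k=1/b_k$. Therefore
$$\E|\xi_k(z)|^2\ll_r(k+1)^{-2},\qquad\E|\log(1-\eta B_k(z))|^2\ll_r(k+1)^{-1}.$$
By the first bound, $(L_n)$ is an $L^2$-bounded martingale with values in the Hardy space $H^2(r\D)$, for each $r<1$. Call its limit $G$. By the second bound and \eqref{eq:KN}, $\log X_{n+1}$ has the same limit in $L^2$. Taylor coefficients and values at points of $r\D$ are continuous linear functionals on $H^2(r\D)$. This gives the convergence and the conditional identities, and \eqref{eq:clt} identifies the joint law of the coefficients of $G$.
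\end{proof}

We now check the hypothesis of \eqref{eq:jensen}. Related tail bounds on $G-L_n$ appear in \cite{LNPZ26}. Each increment $\xi_k$ has conditional variance of order $Q_k/k$, while inside the disc $Q_k$ is contracted by a factor $r^2$ at each step. The proof lets the contraction pay for the variance.

\begin{proposition}\label{prop:remainder}
Let $a>0$, and suppose that $\beta n\ge9a^2+4a$ and $|z|^2\le1-9a/(\beta n)$. For every complex $\zeta$ with $|\zeta|\le a$,
$$\E\left[e^{\Re(\zeta(G(z)-L_n(z)))}\mid\Fc_n\right]\le e^{a+4a/\beta}.$$
\end{proposition}
\begin{proof}
For $k\ge n$, set
$$t_k=\frac{an}k,\qquad V_k=\exp\Big(\Re\big(\zeta(L_k(z)-L_n(z))\big)+t_kQ_k\Big).$$
Fix $k\ge n$, and put $t=r^2t_{k+1}\le a$ and $w=\zeta+2t(1-Q_k)$, so that $|w|\le3a$. By \eqref{eq:Q},
$$\log V_{k+1}-\log V_k\le\Re(w\xi_k)+tE_k-(t_k-t)Q_k .$$
We have $|w|^2/4+t\le\beta n/4\le b_k/2$, so \eqref{eq:laplace} applies. In addition,
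$$t_k-t\ge(1-r^2)\,t_{k+1}\ge\frac{9a^2}{\beta(k+1)}\ge\frac{|w|^2}{2b_k}.$$
The terms in $Q_k$ thus have a nonpositive sum, and
$$\E[V_{k+1}\mid\Fc_k]\le V_k\,e^{2t/b_k}\le V_k\exp\left(\frac{4an}{\beta(k+1)^2}\right).$$
Since $V_n\le e^a$ and $\sum_{k\ge n}(k+1)^{-2}\le1/n$, we get $\E[V_k\mid\Fc_n]\le e^{a+4a/\beta}$ for all $k\ge n$. Drop the nonnegative term $t_kQ_k$, let $k\to\infty$, and apply Fatou's lemma.
\end{proof}

\subsection{Gaussian free energies}
Let $N$ be a power of two, and let $d(x,y)$ be the distance on the discrete circle $\Z/N\Z$. We say that a centred real Gaussian vector $(Y_x)_{x\in\Z/N\Z}$ is \emph{$K$-log-correlated} if
$$\left|\Cov(Y_x,Y_y)-\frac12\log\frac N{1+d(x,y)}\right|\le K\qquad\text{for all }x,y .$$
Such vectors freeze at $\lambda=2$, in the following sense. The proof is in Section \ref{sec:appendix}.

\begin{proposition}\label{prop:gauss}
Let $2<\lambda<3$, and let $N$ be large in terms of $\lambda$. Every $K$-log-correlated vector $Y$ satisfies
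$$\E|F_\lambda(Y)-m_N|\ll_{\lambda,K}1 .$$
\end{proposition}

We shall apply this to two regularisations of $G$, both covered by the next lemma.

\begin{lemma}\label{lem:cov}
Let $(s_k)_{k\ge1}$ be real numbers with $|1-s_k^2|\le Ak/N$ and $s_k^2\le AN/k$. Then
\begin{equation}\label{eq:Y}
Y_x=\Re\bigg(\sigma\sum_{k\ge1}s_k\frac{\Nc_k}{\sqrt k}\,e^{2\pi ikx/N}\bigg)
\end{equation}
is $K$-log-correlated, for some $K$ depending only on $A$.
\end{lemma}
\begin{proof}
With $d=d(x,y)$, the hypotheses give
$$2\Cov(Y_x,Y_y)=\sum_{k\ge1}s_k^2\,\frac{\cos(2\pi kd/N)}k=\sum_{k=1}^N\frac{\cos(2\pi kd/N)}k+\Oc(A).$$
The terms with $k\le N/(1+d)$ contribute $\log(N/(1+d))+\Oc(1)$, since the cosine is $1+\Oc(kd/N)$. There are further terms only if $d\ge1$. The partial sums of the cosines are then $\Oc(N/d)$, so these terms contribute $\Oc(1)$ by Abel summation.
\end{proof}

In Sections \ref{sec:upper} and \ref{sec:lower}, $N$ is the power of two with $4\pi n\le N<8\pi n$. Note that $m_N=m_n+\Oc(1)$.

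\section{The upper bound}\label{sec:upper}

\begin{proposition}\label{prop:upper}
We have $\E(M_n-m_n)_+\ll1$.
\end{proposition}

We first replace the maximum by a maximum of averages, using a variant of the interpolation lemmas of \cite[Section 4.2]{CMN18}. For $x\in\Z/N\Z$, let $I_x\subset\R/2\pi\Z$ be the arc of length $2\pi/N$ centred at $2\pi x/N$.

\begin{lemma}\label{lem:arcs}
The function $u(\theta)=\Re(\sigma L_n(e^{i\theta}))$ satisfies $\max u\le1+\max_x\frac1{|I_x|}\int_{I_x}u$.
\end{lemma}
\begin{proof}
Any arc of length $1/n$ contains some $I_x$. It is thus enough to find such an arc on which $u\ge\max u-1$. Let $u$ be maximal at $\theta_*$, and recall that $\Phi_n^*$ has degree at most $n$.

If $\sigma=1$, Bernstein's inequality $\max_\U|(\Phi_n^*)'|\le n\max_\U|\Phi_n^*|$ gives $u(\theta)\ge\max u-\log2$ for $|\theta-\theta_*|\le1/(2n)$.

If $\sigma=\pm i$, write $\Phi_n^*(z)=\prod_{j=1}^n(1-\omega_jz)$ with $|\omega_j|<1$. Then
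$$\frac d{d\theta}\Im L_n(e^{i\theta})=\sum_{j=1}^n\left(1-\Re\frac1{1-\omega_je^{i\theta}}\right)\le\frac n2 .$$
Hence $u\ge\max u-1/2$ on $[\theta_*-1/n,\theta_*]$ if $\sigma=-i$, and on $[\theta_*,\theta_*+1/n]$ if $\sigma=i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
The average of $e^{ik\theta}$ over $I_x$ is $s_ke^{2\pi ikx/N}$, where
$$s_k=\frac{\sin(\pi k/N)}{\pi k/N}.$$
These numbers satisfy the hypotheses of Lemma \ref{lem:cov} with an absolute constant $A$. Let $Y$ be the corresponding vector \eqref{eq:Y}. The series defining $Y_x$ converges in $L^2$, and the Taylor series of $L_n$ converges uniformly on $\U$. By Proposition \ref{prop:G}, applied term by term, the average of $h_n(e^{i\theta})$ over $I_x$ equals $\E[Y_x\mid\Fc_n]$. Lemma \ref{lem:arcs} and $Y_x\le F_{5/2}(Y)$ now give
$$M_n\le\sqrt{\beta/2}+\max_x\E[Y_x\mid\Fc_n]\le\sqrt{\beta/2}+\E[F_{5/2}(Y)\mid\Fc_n].$$
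We conclude by Proposition \ref{prop:gauss}.
\end{proof}

\section{The lower bound}\label{sec:lower}

\begin{proposition}\label{prop:lower}
We have $\E(m_n-M_n)_+\ll1$.
\end{proposition}
\begin{proof}
Let $a=3\sqrt{\beta/2}$, and define $r\in(0,1)$ by $r^2=1-9a/(\beta n)$. For $x\in\Z/N\Z$, put
$$z_x=re^{2\pi ix/N},\qquad Y_x=\sqrt{\beta/2}\ \Re(\sigma G(z_x)),\qquad h_x=h_n(z_x).$$
The vector $Y$ is of the form \eqref{eq:Y} with $s_k=r^k$. We have $1-r^{2k}\le k(1-r^2)$ and $r^{2k}\le1/(k(1-r^2))$, with $1-r^2\asymp1/N$. So Lemma \ref{lem:cov} applies with $A$ depending only on $\beta$.

Let $\lambda\in\{7/3,8/3\}$. Proposition \ref{prop:G} gives $h=\E[Y\mid\Fc_n]$. Proposition \ref{prop:remainder}, with $\zeta=\sigma\lambda\sqrt{\beta/2}$, gives $\E[e^{\lambda(Y_x-h_x)}\mid\Fc_n]\le e^{a+4a/\beta}$ for every $x$. By \eqref{eq:jensen} and Proposition \ref{prop:gauss},
$$\E|F_\lambda(h)-m_N|\le\E|F_\lambda(Y)-m_N|+\Oc(1)\ll1 .$$
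Since $h_n$ is harmonic, the maximum principle and \eqref{eq:sandwich} yield
$$M_n-m_N\ \ge\ \max_xh_x-m_N\ \ge\ 8\big(F_{8/3}(h)-m_N\big)-7\big(F_{7/3}(h)-m_N\big).$$
The right side is bounded in $L^1$.
\end{proof}

Theorem \ref{thm:main} follows from Lemma \ref{lem:reduction} and Propositions \ref{prop:upper} and \ref{prop:lower}.

\section{Appendix: Classical estimates on Gaussian fields}\label{sec:appendix}

We prove Proposition \ref{prop:gauss}. Results of this kind go back to Bramson \cite{Bra78}. See \cite{AR09,HS09,Mad17} for the maximum and the low temperature partition function of branching random walks, and \cite{DRZ17,MRV16} for log-correlated Gaussian fields. The argument below combines familiar devices: the decomposition of a path at its extremum, as in \cite{Aid13}, the two reference fields of Bramson and Zeitouni \cite{BZ12}, and the trick of Dekking and Host \cite{DH91}. Working with $F_\lambda$ lets us use a single straight barrier.

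In this section $N=2^J$ and $2<\lambda<3$. Constants may depend on $\lambda$ and $K$, and $J$ is large in terms of $\lambda$. For a finite vector $Y$, put
$$Z(Y)=\sum_xe^{\lambda(Y_x-m_N)},\qquad\text{so that}\qquad\log Z(Y)=\lambda\big(F_\lambda(Y)-m_N\big).$$
We fix $q$ with $2/3<q<2/\lambda$, which is possible since $\lambda<3$. Note that $q<1$.

\subsection{Two standard tools}
Let $W$ be a random walk from $0$ with centred Gaussian steps of variance $v=\frac12\log2$, and let $\overline W_k=\max_{0\le j\le k}W_j$. For $c>0$, define
$$a_k(c)=\E\left[e^{cW_k};\overline W_k\le0\right]=\E\left[e^{-cW_k};W_k=\overline W_k\right].$$
The two expressions agree by time reversal and symmetry, and they decrease with $c$.

\begin{lemma}\label{lem:walk}
For $k\ge0$ and $y\ge0$,
$$a_k(c)\asymp_c(k+1)^{-3/2},\qquad\E\left[e^{c(W_k-y)};\overline W_k\le y\right]\ll_ce^{cy}(k+1)^{-3/2}.$$
\end{lemma}
\begin{proof}
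Write $a_k=a_k(c)$ and $\pi_k=\E[e^{cW_k};W_k\le0]$, so that $\pi_k\asymp_ck^{-1/2}$ for $k\ge1$. The Spitzer--Baxter identity (\cite{Spi56}, \cite[Chapter XVIII]{Fel71}) states that
$$\sum_{k\ge0}a_ks^k=\exp\bigg(\sum_{k\ge1}\frac{\pi_k}ks^k\bigg),\qquad0\le s<1 .$$
Letting $s\to1$ shows that $\sum_k a_k<\infty$, and differentiating gives $ka_k=\sum_{j=1}^k\pi_ja_{k-j}$. Hence $\pi_k\le ka_k\ll_c1$. Inserting the last bound in the same recursion,
$$ka_k\ll_c\frac1k\sum_{j\le k/2}j^{-1/2}+k^{-1/2}\sum_{j\ge0}a_j\ll_ck^{-1/2}.$$
This proves the first estimate. For the second, bound the indicator by $e^{2c(y-\overline W_k)}$ and decompose at the time of the maximum. The expectation is at most
\[e^{cy}\,\E\left[e^{-c\overline W_k}e^{c(W_k-\overline W_k)}\right]=e^{cy}\sum_{j=0}^ka_ja_{k-j}\ll_ce^{cy}(k+1)^{-3/2}.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:kahane}
Let $Y,Y'$ be centred Gaussian vectors with the same finite index set. Suppose that $\Cov(Y'_x,Y'_y)\le\Cov(Y_x,Y_y)+K$ and $\Var Y_x\le\Var Y'_x+K$ for all $x,y$. Then
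$$\E Z(Y)^q\ll\E Z(Y')^q,\qquad\E\log Z(Y)\le\E\log Z(Y')+\Oc(1).$$
\end{lemma}
\begin{proof}
Kahane's inequality (\cite{Kah85}, \cite[Theorem 2.1]{RV14}) says the following. If $V,V'$ are centred Gaussian vectors with $\Cov V'\le\Cov V$ entrywise, and $\nu_x\ge0$, then
$$\E f\Big(\sum_x\nu_xe^{V_x-\frac12\Var V_x}\Big)\le\E f\Big(\sum_x\nu_xe^{V'_x-\frac12\Var V'_x}\Big)$$
for $f(t)=t^p$ with $0<p<1$, and hence, letting $p\to0$, for $f=\log$. Let $\Gamma$ be an independent centred Gaussian variable of variance $K$. Take $V_x=\lambda(Y_x+\Gamma)$, $V'_x=\lambda Y'_x$ and $\nu_x=\exp(\frac12\lambda^2\Var Y_x-\lambda m_N)$. We obtain
$$\E f\big(e^{\lambda\Gamma-\lambda^2K/2}Z(Y)\big)\le\E f\big(e^{\lambda^2K/2}Z(Y')\big),$$
which gives both claims.
\end{proof}

All the Gaussian vectors below have variances $\frac12\log N+\Oc(1)$, so only the condition on covariances will need to be checked.

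\subsection{Two reference fields}
For $1\le k\le J$ let $\ell_k=2^{J-k}$. Let $g_{k,y}$, for $y\in\Z/N\Z$, be independent centred Gaussians of variance $v/\ell_k$. To each $x$ we attach windows $D_k(x)$ of $\ell_k$ points, in one of two ways.
\begin{itemize}
\item In the \emph{tree model}, $D_k(x)$ is the dyadic block of length $\ell_k$ that contains $x$.
\item In the \emph{sliding model}, $D_k(x)=\{x,x+1,\dots,x+\ell_k-1\}$.
\end{itemize}
In either model, set
$$S_k(x)=\sum_{j=1}^k\ \sum_{y\in D_j(x)}g_{j,y}-\frac kJm_N,\qquad\overline S_k(x)=\max_{0\le j\le k}S_j(x).$$
The centred field $S_J+m_N$ is denoted by $Y^{\rm tr}$ or $Y^{\rm sl}$, according to the model.

For two points at distance $d=d(x,y)$, let $\kappa=\kappa(x,y)$ be the number of $k\in\{1,\dots,J\}$ with $\ell_k>d$. Then $v\kappa=\frac12\log\frac N{1+d}+\Oc(1)$. In both models $D_k(x)$ and $D_k(y)$ are disjoint for $k>\kappa$. It follows that
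\begin{equation}\label{eq:refcov}
\Cov(Y^{\rm tr}_x,Y^{\rm tr}_y)\le v\kappa,\qquad\Cov(Y^{\rm sl}_x,Y^{\rm sl}_y)=v\sum_{k\le\kappa}\Big(1-\frac d{\ell_k}\Big)=v\kappa+\Oc(1).
\end{equation}

For fixed $x$, the sequence $S_k=S_k(x)$ is distributed as $W$ with a drift $-\mu v$ per step, where $\mu=2m_N/\log N$. We have $0<\mu\le2$, and $\mu\to2$ as $J\to\infty$. Put $\varepsilon=(1-\mu^2/4)\log2$. The Cameron--Martin formula gives, for $f\ge0$,
\begin{equation}\label{eq:tilt}
2^k\,\E f(S_0,\dots,S_k)=e^{k\varepsilon}\,\E\left[e^{-\mu W_k}f(W_0,\dots,W_k)\right].
\end{equation}
The coefficient $3/4$ enters through the identity
$$J\varepsilon=\log N-\frac{m_N^2}{\log N}=\frac32\log J+\Oc(1).$$
Define $\rho_k=e^{k\varepsilon}(k+1)^{-3/2}$ for $0\le k\le J$. Then $\rho_0=1$ and $\rho_J\asymp1$, and $\log\rho_k$ is convex in $k$, so $\rho_k\ll1$. Also $\rho_k\rho_{J-k}\ll(1+\min(k,J-k))^{-3/2}$. Since $2/3<q<1$, these two bounds give
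\begin{equation}\label{eq:sum}
\sum_{k=0}^J\rho_k\rho_{J-k}^2\ \ll\ \sum_{k=0}^J\rho_k\rho_{J-k}^q\ \ll\ \sum_{k=0}^J(\rho_k\rho_{J-k})^q\ \ll\ 1 .
\end{equation}
Finally, let $c=\lambda-2\in(0,1)$, and for $y\ge0$ put
$$T_k(y)=2^k\,\E\left[e^{\lambda(S_k-y)};\overline S_k\le y\right]=e^{k\varepsilon-\mu y}\,\E\left[e^{(\lambda-\mu)(W_k-y)};\overline W_k\le y\right],$$
where the equality is \eqref{eq:tilt}. As $c\le\lambda-\mu\le\lambda$, Lemma \ref{lem:walk} yields
\begin{equation}\label{eq:T}
T_k(y)\ll\rho_k\,e^{-(\mu-c)y},\qquad T_J(0)\gg1 .
\end{equation}

\subsection{A fractional moment in the tree model}

\begin{lemma}\label{lem:tree}
We have $\E Z(Y^{\rm tr})^q\ll1$.
\end{lemma}
\begin{proof}
The dyadic blocks form a binary tree, and $S_k$ takes a single value $S(u)$ on each of the $2^k$ blocks $u$ of depth $k$. Call $u$ a \emph{record} if $S(u)\ge S(u')$ for all its ancestors $u'$. Let $Z_u$ be the sum of $e^{\lambda(S_J(x)-S(u))}$ over those $x\in u$ for which $S_j(x)\le S(u)$ whenever $k\le j\le J$. It is independent of the values of $S$ at $u$ and its ancestors, and its mean is $T_{J-k}(0)$. Cutting each path at its maximum,
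$$Z(Y^{\rm tr})\le\sum_{u\text{ record}}e^{\lambda S(u)}Z_u .$$
By the subadditivity and concavity of $t\mapsto t^q$, and then by \eqref{eq:tilt},
$$\E Z(Y^{\rm tr})^q\le\sum_{k=0}^J2^k\,\E\left[e^{q\lambda S_k};S_k=\overline S_k\right]T_{J-k}(0)^q=\sum_{k=0}^Je^{k\varepsilon}a_k(\mu-q\lambda)\,T_{J-k}(0)^q .$$
For large $J$, $\mu-q\lambda$ is bounded below by a positive constant. By Lemma \ref{lem:walk} and \eqref{eq:T}, the last sum is $\ll\sum_k\rho_k\rho_{J-k}^q$, and \eqref{eq:sum} concludes.
\end{proof}

\subsection{A lower bound in the sliding model}

\begin{lemma}\label{lem:sliding}
We have $\E\log Z(Y^{\rm sl})\ge-\Oc(1)$.
\end{lemma}
\begin{proof}
Write $Z=Z(Y^{\rm sl})$.

\smallskip\noindent\textbf{Step 1: a bound with positive probability.}
Let $w_x=e^{\lambda S_J(x)}\mathbf 1\{\overline S_J(x)\le0\}$ and $Z^-=\sum_xw_x\le Z$. By \eqref{eq:T}, $\E Z^-=T_J(0)\gg1$.

Let $\Hc_k$ be generated by the $g_{j,y}$ with $j\le k$. The Markov property and \eqref{eq:T} give
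$$\E[w_x\mid\Hc_k]\ll2^{k-J}\rho_{J-k}\,e^{(\mu-c)S_k(x)}\,\mathbf 1\{\overline S_k(x)\le0\}.$$
If $\kappa(x,y)=k$, then $w_x$ and $w_y$ are independent given $\Hc_k$. By Cauchy--Schwarz, translation invariance and \eqref{eq:tilt},
$$\E[w_xw_y]\le\E\left[\E[w_x\mid\Hc_k]^2\right]\ll2^{2k-2J}\rho_{J-k}^2\cdot2^{-k}e^{k\varepsilon}a_k(\mu-2c)\ll2^{k-2J}\rho_k\rho_{J-k}^2 .$$
Here we used that $\mu-2c$ tends to $6-2\lambda>0$. At most $2^{2J-k+1}$ pairs have $\kappa(x,y)=k$, so \eqref{eq:sum} gives $\E(Z^-)^2\ll1$. By the Paley--Zygmund inequality, $\P(Z\ge\delta)\ge\delta$ for some $\delta>0$ depending only on $\lambda$.

\smallskip\noindent\textbf{Step 2: concentration.}
Let $Y^0,Y^1$ be independent copies of $Y^{\rm sl}$, and let $Z_0=Z(Y^0)$ and $Z_1=Z(Y^1)$. On the index set $\{0,1\}\times\{0,\dots,N-1\}$, consider the two vectors
$$Y_{(b,x)}=Y^b_x,\qquad Y'_{(b,x)}=Y^{\rm sl}_{\phi(b,x)},\qquad\text{where }\ \phi(b,x)=\lfloor x/4\rfloor+bN/2 .$$
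We have
$$1+d\big(\phi(b,x),\phi(b,y)\big)\ge\tfrac14\big(1+d(x,y)\big),\qquad d\big(\phi(0,x),\phi(1,y)\big)\ge N/4 .$$
By \eqref{eq:refcov}, $\Cov Y'\le\Cov Y+\Oc(1)$ entrywise. Since $\phi$ is four-to-one onto its image, Lemma \ref{lem:kahane} gives
$$\E\log(Z_0+Z_1)\le\E\log(4Z)+\Oc(1).$$
On the other hand, $2\log(Z_0+Z_1)\ge\log Z_0+\log Z_1+|\log Z_0-\log Z_1|$. Therefore
$$\E|\log Z-\E\log Z|\le\E|\log Z_0-\log Z_1|\ll1 .$$
By Step 1, the left side is at least $\delta\,(\log\delta-\E\log Z)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gauss}]
Let $Y$ be $K$-log-correlated. By \eqref{eq:refcov}, we have entrywise
$$\Cov Y^{\rm tr}\le\Cov Y+\Oc(1),\qquad\Cov Y\le\Cov Y^{\rm sl}+\Oc(1).$$
Lemmas \ref{lem:kahane}, \ref{lem:tree} and \ref{lem:sliding} give $\E Z(Y)^q\ll1$ and $\E\log Z(Y)\ge-\Oc(1)$. Since $|\log t|\le\frac2qt^q-\log t$ for all $t>0$, we conclude that $\E|\log Z(Y)|\ll1$.
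\end{proof}

\end{document}
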